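# Exact quadratic envelopes beyond the operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson proved that replacing a weakly lower semicontinuous penalty $f$ by its quadratic envelope $Q_\gamma f$ does not move the minimizers of $f(x)+\frac12\|Ax-d\|^2$, provided $\gamma>\|A\|^2$. We prove this for all norm lower semicontinuous $f$, with $\|A\|^2$ replaced by a constant that is never larger. For the rank penalty we find the exact threshold for every $A$: it is the squared norm of $A$ on rank-one matrices. For the rank constraint we prove a stronger conclusion. Under a sharp restricted isometry condition, the relaxed functional has only one stationary point among matrices of all ranks.

## 1. Background and results

Let $A:\mathcal V\to\mathcal W$ be a bounded operator between real Hilbert spaces; complex spaces are regarded as real. Let $f:\mathcal V\to[0,\infty]$ be not identically $\infty$, and let $\gamma>0$. Put
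$$g=f+\tfrac\gamma2\|\cdot\|^2,\qquad Q_\gamma f=g^{**}-\tfrac\gamma2\|\cdot\|^2,$$
where $g^{**}$ is the lower semicontinuous (l.s.c.) convex envelope of $g$. The quadratic envelope $Q_\gamma f$ is denoted $\mathcal S_\gamma^2(f)$ in [1]. It satisfies $0\le Q_\gamma f\le f$. We compare
$$J(x)=f(x)+\tfrac12\|Ax-d\|^2,\qquad J_\gamma(x)=Q_\gamma f(x)+\tfrac12\|Ax-d\|^2 .$$
A point $x$ is *stationary* if $0$ belongs to
$$\partial J_\gamma(x):=\partial g^{**}(x)-\gamma x+A^*(Ax-d).$$
Local minimizers are understood to have finite value. Those of $J_\gamma$ are stationary.

### 1.1 Previous results

**Carlsson's theorem** ([1, Theorem 4.6], [2]). *Suppose that $\mathcal V$ is separable, $f$ is weakly l.s.c., and $\gamma>\|A\|^2$. Then every (strict) local minimizer of $J_\gamma$ is a (strict) local minimizer of $J$ with the same value, and the global minimizers coincide.*

The proof uses [1, Theorem 1.1]: wherever $g^{**}<g$, the function $g^{**}$ is locally affine in some direction.

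*Vectors.* For $f=\mu\|x\|_0$, Soubies, Blanc-Féraud and Aubert [3] showed that column norms can replace $\|A\|$. For the constraint $\|x\|_0\le K$ in $\mathbb R^n$, Carlsson, Gerosa and Olsson [4] showed the same if $A$ has at most $n-K-2$ rows and no two orthogonal columns. Under a further lower isometry bound and small noise, they exclude spurious local minimizers. They do not exclude dense stationary points.

*Matrices.* The papers [5, 6, 7] prove uniqueness among stationary points *of low rank*. As [7] points out, this theory cannot rule out stationary points of high rank. Local minimizers of high rank are excluded there through Carlsson's theorem.

The resulting uniqueness theorems need $\|A\|^2<\gamma<2\alpha$, where $\alpha$ is the lower restricted isometry bound in (1) below. For $m$ real measurements, taking the trace of $A^*A$ gives $\|A\|^2\ge\alpha\dim\mathcal V/m$. These theorems therefore require $m>\frac12\dim\mathcal V$.

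*Factored problems.* For the different objective $\frac12\|A(UV^*)-d\|^2$, with search rank $K$ and true rank $r$, Zhang [8] and McRae–Zhang [9] found the sharp condition that excludes spurious *second-order* critical points. In the notation of (1), it is $\beta/\alpha<1+2\sqrt{K/r}$. Only matrices of rank at most $K$ occur in that problem.

### 1.2 The general theorem

All random vectors below take finitely many values, and $\operatorname{Var}\xi=\mathbb E\|\xi-\mathbb E\xi\|^2$. The epigraph of $g^{**}$ is the closed convex hull of that of $g$. Hence every $x$ with $g^{**}(x)<\infty$ has a *rounding sequence*: random vectors $\xi_j$ such that
$$\mathbb E\xi_j\to x,\qquad \mathbb E g(\xi_j)\to g^{**}(x).$$
Call $\kappa\ge0$ **admissible** if every such $x$ has a rounding sequence with
$$\operatorname{Var}(A\xi_j)\le\kappa\operatorname{Var}\xi_j .$$
The value $\kappa=\|A\|^2$ is always admissible.

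**Theorem 1.** *Let $\mathcal V$ be any Hilbert space, let $f$ be norm l.s.c., and let $\kappa$ be admissible.*

*(a) If $\gamma\ge\kappa$, then for all $x$,*
$$\inf_y\Big\{J(y)+\tfrac{\gamma-\kappa}2\|y-x\|^2\Big\}\le J_\gamma(x)\le J(x).$$
*In particular, $\inf J_\gamma=\inf J$.*

*(b) If $\gamma>\kappa$, then all conclusions of Carlsson's theorem hold.*

Even for $\kappa=\|A\|^2$, the argument by affine directions fails in this generality. Let $f$ be the indicator of the standard basis of $\ell^2$, a norm-closed set. Then $g^{**}$ equals $\gamma/2$ on $\{x\ge0:\sum x_i\le1\}$ and $\infty$ elsewhere. Thus $g^{**}(0)<g(0)$, but $0$ lies in no open segment of the domain.

### 1.3 Exact thresholds for rank and cardinality

In the remaining theorems, $\mathcal V$ is the space of real or complex $n_1\times n_2$ matrices with the Frobenius norm, and $n=\min(n_1,n_2)$. We also allow $\mathcal V$ to be the space of diagonal $n\times n$ matrices. This covers vectors, with rank meaning cardinality. Singular values are $\sigma_1\ge\dots\ge\sigma_n$. Put
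$$\beta_k=\max_{\|Y\|=1,\ \operatorname{rank}Y\le k}\|AY\|^2,\qquad 
\|N\|_{(k)}=\max_{\|Y\|=1,\ \operatorname{rank}Y\le k}\langle N,Y\rangle .$$
Thus $\|N\|_{(k)}^2$ is the sum of the $k$ largest $\sigma_i(N)^2$. For $1\le K<n$, let $\iota_K$ be $0$ on matrices of rank at most $K$ and $\infty$ elsewhere.

**Theorem 2.**

*(a) Let $f(X)=\sum_i\phi(\sigma_i(X))$, where $\phi:[0,\infty)\to[0,\infty]$ is l.s.c. and $\phi(0)=0$. Then $\beta_1$ is admissible.*

*(b) Let $f=\mu\operatorname{rank}$ with $\mu>0$, and fix any $A$. Then $J$ and $J_\gamma$ have the same global minimizers for every $d$ **if and only if** $\gamma>\beta_1$.*

*(c) Let $f=G(\operatorname{rank})$, where $G:\{0,\dots,n\}\to[0,\infty]$ is convex and nondecreasing and $G(1)<\infty$. Then $\beta_2$ is admissible. Already for $f=\iota_1$ there are $A,d$ for which the global minimizers differ for every $\gamma\le\beta_2$.*

The class in (c) is that of [7, 10]. The vector case of (b) is essentially due to [3].

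### 1.4 A single stationary point

Let $f=\iota_K$ and $d=AX_0+\varepsilon$, where $\operatorname{rank}X_0\le r$ and $1\le r\le K$. Assume that, for some $0<\alpha\le\beta$,
$$\alpha\|Y\|^2\le\|AY\|^2\le\beta\|Y\|^2\qquad\text{whenever }\operatorname{rank}Y\le K+r.\tag{1}$$
Define
$$\omega=\frac12\Big(\frac1\alpha-\frac1\beta\Big),\qquad \Gamma=\max(\gamma,\beta_2),\qquad \theta=\Gamma\omega\sqrt{r/K}.$$

**Theorem 3.** *Suppose $\theta<1$, and put*
$$C=\frac1\alpha\Big[1+\frac{\Gamma}{1-\theta}\Big(\frac1\gamma+\frac1\alpha\Big)\Big].$$

*(a) For every $X\in\mathcal V$, of any rank, and every $B\in\partial J_\gamma(X)$,*
$$\|X-X_0\|\le C\,\|B+A^*\varepsilon\|_{(K+r)} .$$
*In particular, all stationary points lie within $C\sqrt\beta\,\|\varepsilon\|$ of $X_0$.*

*(b) If $\varepsilon=0$, then $X_0$ is the only stationary point, and the global Polyak–Łojasiewicz inequality*
$$J_\gamma(X)\le\big(C+\tfrac\gamma2C^2\big)\operatorname{dist}\big(0,\partial J_\gamma(X)\big)^2$$
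*holds. Forward–backward splitting with step $1/\ell$, where $\ell>\max(\gamma,\|A\|^2)$, converges linearly to $X_0$ from every starting point.*

*(c) Suppose $r=K$ and*
$$\sigma_K(X_0)>2\Big(C+\frac{1+\beta C}{\min(\alpha,\gamma)}\Big)\|A^*\varepsilon\|_{(2K)} .$$
*Then $J_\gamma$ has exactly one stationary point, and it is the unique global minimizer of $J$.*

Since $\beta_2\le\beta$, the hypothesis $\theta<1$ follows from
$$\max(\gamma,\beta)\,\omega\sqrt{r/K}<1.\tag{2}$$
For $\gamma\le\beta$, this reads $\beta/\alpha<1+2\sqrt{K/r}$. So the threshold of [8, 9] here excludes all spurious *first-order* points, at all ranks. No lower bound on $\gamma>0$ is needed.

**Theorem 4 (sharpness).** *Let $n\ge3K$, and assume that $\gamma\ge\beta$ or that $Kr$ is a perfect square. If (2) fails, there are an $A$ satisfying (1) and an $X_0$ of rank $r$ such that $J_\gamma$, with $d=AX_0$, has a stationary point other than $X_0$.*

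In particular, take $r=K$, $\alpha=1-\delta$ and $\beta=1+\delta$, with $0<\delta<1$ and $n\ge 3K$. Then (1) guarantees a unique stationary point for noiseless data **if and only if**
$$\delta<\tfrac12\qquad\text{and}\qquad 0<\gamma<\frac1\delta-\delta .$$

For normalized real Gaussian measurements, $m$ of order $K(n_1+n_2)$ gives $\delta=1/3$ with high probability [11]. Then $\gamma=2$ satisfies both $\gamma>\beta_2$ and (2). For the same operator, Carlsson's theorem needs $\gamma$ of order at least $n/K$. The earlier uniqueness theorems need $m>n_1n_2/2$.

## 2. Proof of Theorem 1

Fix $x$ with $g^{**}(x)<\infty$ and a rounding sequence as in the definition of $\kappa$. Write $m_j=\mathbb E\xi_j$.

**(a)** Expanding the two quadratic terms gives
$$\mathbb EJ(\xi_j)=\mathbb Eg(\xi_j)-\tfrac\gamma2\|m_j\|^2+\tfrac12\|Am_j-d\|^2-\tfrac12\big(\gamma\operatorname{Var}\xi_j-\operatorname{Var}(A\xi_j)\big).$$
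Since $\mathbb E\|\xi_j-x\|^2=\operatorname{Var}\xi_j+o(1)$, it follows that
$$\mathbb E\Big[J(\xi_j)+\tfrac{\gamma-\kappa}2\|\xi_j-x\|^2\Big]\le J_\gamma(x)+o(1).$$
This proves the first inequality, which is trivial if $g^{**}(x)=\infty$. The second follows from $Q_\gamma f\le f$.

**(b)** The argument adapts the classical fact that a strongly exposed point of the closed convex hull of a closed set belongs to the set.

Let $x$ be a local minimizer of $J_\gamma$. Then $w=\gamma x-A^*(Ax-d)$ lies in $\partial g^{**}(x)$. Put
$$D(v)=g^{**}(x+v)-g^{**}(x)-\langle w,v\rangle,\qquad q(v)=\tfrac12\big(\gamma\|v\|^2-\|Av\|^2\big).$$
The function $D$ is convex, $D(0)=0$, and $J_\gamma(x+v)-J_\gamma(x)=D(v)-q(v)$. So $D\ge q$ on some ball $\|v\|\le\rho$.

Since $g^{**}\ge\frac\gamma2\|\cdot\|^2$, there is $\rho'\ge2\rho$ such that $D(v)\ge\frac\gamma4\|v\|^2$ for $\|v\|\ge\rho'$. Let $c=\rho/\rho'\le\frac12$.

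- If $\|v\|\ge\rho'$, then $D(v)\ge\frac\gamma4\|v\|^2\ge cq(v)$.
- If $\|v\|\le\rho'$, convexity gives $D(v)\ge D(cv)/c\ge cq(v)$.

Thus $D\ge cq$ everywhere. Consequently
$$c\Big(q(m_j-x)+\tfrac{\gamma-\kappa}2\operatorname{Var}\xi_j\Big)\le\mathbb ED(\xi_j-x)\le\mathbb Eg(\xi_j)-g^{**}(x)-\langle w,m_j-x\rangle\longrightarrow0 .$$
Hence $\mathbb E\|\xi_j-x\|^2\to0$.

If $0\le a<g(x)$, then $g>a$ on a ball around $x$, and $\xi_j$ lies in that ball with probability tending to $1$. As $g\ge0$, we get $g^{**}(x)=\lim\mathbb Eg(\xi_j)\ge a$. Therefore $g^{**}(x)=g(x)$, that is, $J_\gamma(x)=J(x)$.

Since $J\ge J_\gamma$, the point $x$ is a local minimizer of $J$. It is strict, or global, if it is so for $J_\gamma$. Conversely, a global minimizer of $J$ minimizes $J_\gamma$ by (a). ∎

## 3. Rounding by steps of rank two

A *frame* is a family $E_i=u_iv_i^*\in\mathcal V$, $1\le i\le n$, where $(u_i)$ and $(v_i)$ are orthonormal. We use two facts from Lewis [12]. Let $\varphi:\mathbb R^n\to(-\infty,\infty]$ be proper and invariant under permutations and sign changes.

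- **(L1)** $(\varphi\circ\sigma)^*=\varphi^*\circ\sigma$.
- **(L2)** If $Z\in\partial(\varphi\circ\sigma)(X)$, then $\sigma(Z)\in\partial\varphi(\sigma(X))$, and some frame satisfies both $X=\sum\sigma_i(X)E_i$ and $Z=\sum\sigma_i(Z)E_i$.

These follow from von Neumann's trace inequality and its equality case. For diagonal matrices they follow in the same way from the rearrangement inequality.

The next lemma uses randomized pipage rounding [13].

**Lemma 5.** *Let $f=G(\operatorname{rank})$ be as in Theorem 2(c), let $\gamma Z\in\partial g^{**}(X)$, and put $z=\sigma(Z)$. There are a frame with $Z=\sum z_iE_i$ and a random $b\in\{0,1\}^n$ such that $p=\mathbb Eb$ and $\xi=\sum b_iz_iE_i$ satisfy:*

1. *$\mathbb E\xi=X$ and $\mathbb Eg(\xi)=g^{**}(X)$.*
2. *$\operatorname{Var}(AT\xi)\le\beta_2\operatorname{Var}(T\xi)$ for every linear $T:\mathcal V\to\mathcal V$ that does not increase rank.*
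3. *If $f=\iota_K$, then $\operatorname{rank}\xi\le K$ and $\sum p_i=K$. Moreover, $p_i>0$ implies $z_i\ge z_K$, and $p_i<1$ implies $z_i\le z_K$.*

*Proof.* Write $g=g_0\circ\sigma$, where $g_0(y)=G(\|y\|_0)+\frac\gamma2\|y\|^2$. Maximizing separately over each support gives, for every $z\in\mathbb R^n$,
$$g_0^*(\gamma z)=\max_{s\in\mathcal F}\Psi(s),\qquad\Psi(s)=\frac\gamma2\sum s_iz_i^2-G\Big(\sum s_i\Big).$$
Here $\mathcal F$ consists of the $s\in\{0,1\}^n$ with $G(\sum s_i)<\infty$. For $f=\iota_K$ we restrict $\mathcal F$ to $\sum s_i=K$, which does not change the maximum.

By (L1) and (L2), $X$ and $Z$ have a common frame and $\sigma(X)\in\partial g_0^*(\gamma z)$. The subdifferential of a finite maximum of smooth convex functions is the convex hull of the active gradients. Hence $X=\sum p_iz_iE_i$, where $p$ is a convex combination of maximizers of $\Psi$ on $\mathcal F$. This gives the assertions about $p$ in item 3.

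Run the following martingale in $[0,1]^n$, starting at $p$.

- If at least two coordinates are fractional, choose two. Take the line along which they vary with constant sum and the others stay fixed. Jump to one of its two endpoints in the cube, with probabilities that make the mean step zero.
- If exactly one coordinate is fractional, round it to $0$ or $1$, again with mean step zero.

After at most $n$ steps we reach $b\in\{0,1\}^n$, and $\mathbb Eb=p$.

The corresponding matrix martingale runs from $X$ to $\xi$, and its increments $\Delta_j$ have rank at most $2$. Martingale increments are orthogonal, so
$$\operatorname{Var}(AT\xi)=\sum_j\mathbb E\|AT\Delta_j\|^2\le\beta_2\sum_j\mathbb E\|T\Delta_j\|^2=\beta_2\operatorname{Var}(T\xi).$$

Extend $G$ piecewise linearly over the interval where it is finite. Then $\Psi$ is concave, so $\Psi(p)\ge g^*(\gamma Z)$. The sum $\sum b_i$ is always the floor or the ceiling of $\sum p_i$, so $\mathbb E\Psi(b)=\Psi(p)$. Since $\operatorname{rank}\xi\le\sum b_i$, we obtain
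$$\gamma\langle Z,X\rangle-\mathbb Eg(\xi)\ge\mathbb E\Psi(b)\ge g^*(\gamma Z)=\gamma\langle Z,X\rangle-g^{**}(X).$$
Thus $\mathbb Eg(\xi)\le g^{**}(X)$, and Jensen's inequality gives the reverse. For $f=\iota_K$, finiteness of $\mathbb Eg(\xi)$ gives $\operatorname{rank}\xi\le K$. ∎

### Proof of Theorem 2

**(a)** Let $\psi(t)=\phi(|t|)+\frac\gamma2t^2$. By (L1), $g^{**}(X)=\sum\psi^{**}(\sigma_i(X))$. Suppose this is finite, and write $X=\sum\sigma_i(X)E_i$.

For each $i$ take a scalar rounding sequence $\xi_{j,i}$ for $\psi$ at $\sigma_i(X)$, with different $i$ independent. Then $\xi_j=\sum_i\xi_{j,i}E_i$ is a rounding sequence for $X$, and
$$\operatorname{Var}(A\xi_j)=\sum_i\|AE_i\|^2\operatorname{Var}\xi_{j,i}\le\beta_1\operatorname{Var}\xi_j .$$

**(b)** Sufficiency follows from (a) and Theorem 1.

Now let $\gamma\le\beta_1$. Choose a rank-one $E$ with $\|E\|=1$ and $\|AE\|^2=\beta_1$. Put $d=sAE$, where $\beta_1s^2=2\mu$. Then $J(0)=\mu=\min J$ and $J(sE/2)>\mu$. On the other hand, $g^{**}(sE/2)\le\frac12g(sE)$ gives
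$$J_\gamma(sE/2)\le\frac\mu2+\frac{(\gamma+\beta_1)s^2}8\le\mu=J_\gamma(0).$$
If the two sets of global minimizers were equal, they would contain $0$, and hence $sE/2$. This is a contradiction.

**(c)** Every matrix is an average of matrices of rank at most one. So $g^{**}$ is finite and has a subgradient everywhere. Lemma 5 with $T=I$ then supplies a constant rounding sequence, which shows that $\beta_2$ is admissible.

For the last assertion take $\mathcal V=\mathbb R^2$, where $Q_\gamma\iota_1(x)=\gamma|x_1x_2|$. For $0\le c<1$ choose $A,d$ with
$$A^*A=\begin{pmatrix}1&-c\\-c&1\end{pmatrix},\qquad A^*d=(1,1).$$
Then $\beta_1=1$ and $\beta_2=1+c$. After subtracting $\frac12\|d\|^2$ from both functionals,
$$\min J=-\frac12,\qquad\min_sJ_\gamma(s,s)=-\frac1{\gamma+1-c}.$$
If $\gamma\le\beta_2$, the second value is at most $-\frac12$, and it is attained where $J=\infty$. Since $J=J_\gamma$ on the axes, the global minimizers differ. ∎

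## 4. Proof of Theorem 3

Condition (1) does not apply directly to $X-X_0$ when $X$ has high rank. We therefore write $X$ as an average of low-rank matrices, in the spirit of Cai and Zhang [14]. The key point is that the variance of this average appears in the stationarity equation with a favourable sign.

### Part (a)

Let $B\in\partial J_\gamma(X)$. Then $B=\gamma(Z-X)+A^*(AX-d)$ for some $Z$ with $\gamma Z\in\partial g^{**}(X)$. Put
$$H=X-X_0,\qquad W=Z-X,\qquad N=B+A^*\varepsilon,\qquad\nu=\|N\|_{(K+r)}.$$
Then
$$A^*AH+\gamma W=N.\tag{3}$$

Let $P$ be the orthogonal projection onto the column space of $X_0$, and let $P^\perp=I-P$. Both act on $\mathcal V$ by left multiplication. The subspace $\mathcal T=P\mathcal V$ contains $X_0$ and consists of matrices of rank at most $r$.

Take $\xi$ from Lemma 5, and put
$$\eta=P^\perp\xi,\qquad t=(\mathbb E\|\eta\|^2)^{1/2} .$$

**Step 1. We show that**
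$$\langle W,P^\perp X\rangle=\operatorname{Var}\eta,\qquad\|PW\|\le\sqrt{r/K}\;t.\tag{4}$$

Let $c_i=\|Pu_i\|^2\in[0,1]$, so that $\sum c_i\le r$. Because the $v_i$ are orthonormal,
$$\langle E_i,PE_j\rangle=c_i\delta_{ij},\qquad\langle E_i,P^\perp E_j\rangle=(1-c_i)\delta_{ij}.$$
We have $X=\sum p_iz_iE_i$ and $W=\sum(1-p_i)z_iE_i$. So both sides of the identity in (4) equal $\sum p_i(1-p_i)z_i^2(1-c_i)$. This does not require the $b_i$ to be independent.

Put $s=\sum p_ic_i\ge0$. Item 3 of Lemma 5 gives
$$t^2=\sum p_iz_i^2(1-c_i)\ge z_K^2(K-s),$$
$$\|PW\|^2=\sum(1-p_i)^2z_i^2c_i\le z_K^2(r-s).$$
Since $r\le K$, we have $r-s\le\frac rK(K-s)$. This proves (4).

**Step 2. A test direction.** Choose $Y\in\mathcal T$ minimizing $\|A(P^\perp X-Y)\|$, and put
$$R=P^\perp X-Y,\qquad U=H-R.$$
Then $AR\perp A\mathcal T$ and $U\in\mathcal T$. In particular, $\langle AH,AR\rangle=\|AR\|^2$. Pairing (3) with $R$ and using (4) gives
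$$\|AR\|^2+\gamma\operatorname{Var}\eta=\gamma\langle PW,Y\rangle+\langle N,R\rangle.\tag{5}$$

The random matrix $\zeta=\eta-Y$ has mean $R$ and rank at most $K+r$. Put
$$\varrho=(\mathbb E\|\zeta\|^2)^{1/2}=(t^2+\|Y\|^2)^{1/2},\qquad S=\mathbb E\|A\zeta\|^2 .$$
Then $\alpha\varrho^2\le S\le\beta\varrho^2$ and $\langle N,R\rangle=\mathbb E\langle N,\zeta\rangle\le\nu\varrho$.

Item 2 of Lemma 5, with $T=P^\perp$, gives
$$S=\|AR\|^2+\operatorname{Var}(A\eta)\le\frac\Gamma\gamma\big(\|AR\|^2+\gamma\operatorname{Var}\eta\big).$$
Combining this with (4) and (5), we get
$$S\le\Gamma\sqrt{r/K}\;t\|Y\|+\frac\Gamma\gamma\nu\varrho.\tag{6}$$

**Step 3. We show that**
$$t\|Y\|\le\omega S.\tag{7}$$

This is a variant of Wielandt's inequality. We may assume $t>0$ and $Y\ne0$. Give random matrices the inner product $(\cdot,\cdot)=\mathbb E\langle\cdot,\cdot\rangle$. Then $\eta$ and the constant $Y$ are orthogonal. Every element of their two-dimensional span takes values of rank at most $K+r$.

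Define a self-adjoint operator $M$ on this span by $(Ma,a')=\mathbb E\langle Aa,Aa'\rangle$. By (1), its spectrum lies in $[\alpha,\beta]$. Hence
$$\|M^{-1}-\bar\omega I\|\le\omega,\qquad\text{where }\ \bar\omega=\tfrac12\big(\tfrac1\alpha+\tfrac1\beta\big).$$
Since $(M\zeta,Y)=\langle AR,AY\rangle=0$, we have $M\zeta=\lambda\eta$ for some scalar $\lambda$. Pairing with $\zeta$ gives $S=\lambda t^2$, so $\lambda>0$. Therefore
$$\|Y\|^2=-(\zeta,Y)=-\lambda\big((M^{-1}-\bar\omega I)\eta,\,Y\big)\le\lambda\omega t\|Y\|.$$
Multiplying by $t/\|Y\|$ proves (7).

**Step 4. Conclusion.** By (6) and (7),
$$(1-\theta)\alpha\varrho^2\le(1-\theta)S\le\frac\Gamma\gamma\nu\varrho,\qquad\text{so}\qquad\varrho\le\frac{\Gamma\nu}{\alpha\gamma(1-\theta)}.$$
Next pair (3) with $U\in\mathcal T$. Since $\|PW\|\le t\le\varrho$,
$$\alpha\|U\|^2\le\|AU\|^2=\langle AH,AU\rangle=\langle N,U\rangle-\gamma\langle PW,U\rangle\le(\nu+\gamma\varrho)\|U\|.$$
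Finally, $\|R\|\le\varrho$ by Jensen's inequality. Thus
$$\|H\|\le\varrho+\|U\|\le\frac\nu\alpha+\Big(1+\frac\gamma\alpha\Big)\varrho\le C\nu .$$
Together with $\|A^*\varepsilon\|_{(K+r)}\le\sqrt\beta\|\varepsilon\|$, this proves (a).

We record one more estimate. We have $\|AH\|\le\sqrt S+\sqrt\beta\|U\|\le\sqrt\beta\,C\nu$. Pairing (3) with unit rank-one matrices therefore gives
$$\gamma\,\sigma_1(W)\le(1+\beta C)\nu.\tag{8}$$

### Part (b)

Since $J_\gamma\ge0=J_\gamma(X_0)$, the point $X_0$ is stationary. By (a) there is no other stationary point.

For $B\in\partial J_\gamma(X)$, convexity of $J_\gamma+\frac\gamma2\|\cdot\|^2$ and part (a) give
$$J_\gamma(X)\le\langle B,H\rangle+\tfrac\gamma2\|H\|^2\le\big(C+\tfrac\gamma2C^2\big)\|B\|^2 .$$

The forward–backward iterate $X^+$ of $X$ minimizes the strongly convex function
$$Y\mapsto Q_\gamma f(Y)+\langle A^*(AX-d),Y-X\rangle+\tfrac\ell2\|Y-X\|^2 .$$
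Comparison with $Y=X$ gives
$$J_\gamma(X)-J_\gamma(X^+)\ge\tfrac12(\ell-\|A\|^2)\|X^+-X\|^2 .$$
The optimality condition gives $B=(\ell I-A^*A)(X-X^+)\in\partial J_\gamma(X^+)$, and $\|B\|\le\ell\|X^+-X\|$.

It follows that $J_\gamma(X^+)\le C'\big(J_\gamma(X)-J_\gamma(X^+)\big)$ for a constant $C'$ independent of $X$. So the values decrease geometrically. By (a), $\|X^+-X_0\|^2\le C^2\ell^2\|X^+-X\|^2$, which is at most a constant times $J_\gamma(X)$. Hence the iterates converge geometrically too.

### Part (c)

Now $\nu=\|A^*\varepsilon\|_{(2K)}$ at every stationary point.

*Rank.* Let $X$ be stationary. By (a), (8) and the hypothesis,
$$\sigma_1(Z-X_0)\le C\nu+\frac{(1+\beta C)\nu}\gamma<\frac{\sigma_K(X_0)}2.$$
Weyl's inequality gives $z_K>z_{K+1}$. By item 3 of Lemma 5,
$$X=\sum_{i\le K}z_iE_i,\qquad W=\sum_{i>K}z_iE_i.$$
So $X$ has rank $K$ and $W=\Pi_1W\Pi_2$, where $\Pi_1$ and $\Pi_2$ are the orthogonal projections onto $\ker X^*$ and $\ker X$.

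*Uniqueness.* Let $X'$ also be stationary, with corresponding $W'$, and put $\Delta=X'-X$. Writing $\dagger$ for the pseudoinverse,
$$\Pi_1X'\Pi_2=\Pi_1X'(X')^\dagger X'\Pi_2=\Pi_1\Delta(X')^\dagger\Delta\Pi_2 .$$
This matrix has nuclear norm at most $\|\Delta\|^2/\sigma_K(X')$. Also $\sigma_K(X')\ge\sigma_K(X_0)-C\nu$. By (8),
$$\gamma\langle W,X'\rangle\le\frac{(1+\beta C)\nu}{\sigma_K(X_0)-C\nu}\|\Delta\|^2,$$
and the same bound holds for $\gamma\langle W',X\rangle$.

Subtract the two equations (3) and pair with $\Delta$. Since $\langle W,X\rangle=\langle W',X'\rangle=0$,
$$\alpha\|\Delta\|^2\le\|A\Delta\|^2=\gamma\langle W,X'\rangle+\gamma\langle W',X\rangle\le\frac{2(1+\beta C)\nu}{\sigma_K(X_0)-C\nu}\|\Delta\|^2 .$$
The last coefficient is less than $\alpha$ by hypothesis. So $\Delta=0$.

*Existence.* The function $Q_\gamma\iota_K$ is continuous and homogeneous of degree two. By Lemma 5 its value at $X$ is $\frac\gamma2\operatorname{Var}\xi$, so it vanishes only at rank at most $K$. By (1), $Q_\gamma\iota_K+\frac12\|A\cdot\|^2$ is therefore positive on the unit sphere. Hence $J_\gamma$ is coercive.

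A global minimizer $X$ of $J_\gamma$ thus exists. It is the unique stationary point, and it has rank $K$. For $Y\ne X$ we get $J(Y)\ge J_\gamma(Y)>J_\gamma(X)=J(X)$. ∎

## 5. Proof of Theorem 4

A best rank-$K$ approximation of $Z$ maximizes $\gamma\langle Z,\cdot\rangle-g$, so it lies in the convex set $\partial g^*(\gamma Z)$. Hence $X$ is stationary for $d=AX_0$ as soon as

- $X$ is a convex combination of best rank-$K$ approximations of $Z=X+W$, and
- $A^*A(X-X_0)=-\gamma W$.

Fix a frame and put $F_1=E_1+\dots+E_r$.

**Case 1: $\gamma\ge\beta$.** Failure of (2) means $\gamma\omega/\sqrt K\ge1/\sqrt r$. We use an operator of the type found in [8, 9]. Put
$$a=\frac{F_1}{\sqrt r},\qquad a'=\frac{E_{r+1}+\dots+E_{r+K}}{\sqrt K}.$$
Let $A^*A$ have eigenvalue $\alpha$ on $a-a'$ and eigenvalue $\beta$ on its orthogonal complement. Then (1) holds, and $(A^*A)^{-1}a=\bar\omega a-\omega a'$. Take
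$$X_0=\gamma\bar\omega a,\qquad X=\gamma\omega a',\qquad W=a .$$
The second condition holds by construction. The first holds because $\gamma\omega/\sqrt K\ge1/\sqrt r$.

**Case 2: $\gamma<\beta$ and $Kr$ is a perfect square.** Put $s=\sqrt{K/r}\ge1$. Failure of (2) means $\beta/\alpha\ge1+2s$. Let
$$L=K+\sqrt{Kr},\qquad F_2=E_{r+1}+\dots+E_{r+L},\qquad R=F_2-sF_1 .$$
This is possible because $r+L\le3K\le n$.

As in the examples of Davies and Gribonval [15], let $A$ be $\sqrt\beta$ times the orthogonal projection onto $R^\perp$. We have $\|R\|^2=K+L$ and $\|R\|_{(K+r)}^2=2K$. So for $\operatorname{rank}Y\le K+r$,
$$\beta\|Y\|^2\ge\|AY\|^2\ge\beta\Big(1-\frac{2K}{K+L}\Big)\|Y\|^2=\frac\beta{1+2s}\|Y\|^2\ge\alpha\|Y\|^2 .$$
Thus (1) holds.

Put $p=K/L$ and
$$Z=F_1+F_2,\qquad X=pF_2,\qquad W=F_1+(1-p)F_2.$$
The matrix $X$ is the average of all sums of $K$ of the $L$ terms of $F_2$. Each such sum is a best rank-$K$ approximation of $Z$, so the first condition holds.

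For the second, note that $\langle W,R\rangle=(L-K)-sr=0$. Put
$$\lambda=p+\frac\gamma\beta(1-p),\qquad X_0=\Big(\lambda s+\frac\gamma\beta\Big)F_1 .$$
Then $X-X_0=\lambda R-\frac\gamma\beta W$, so $A^*A(X-X_0)=-\gamma W$. Hence $X$ is a stationary point of rank $L>K$. ∎

We do not claim that (2) is sharp when $\gamma<\beta$ and $Kr$ is not a square. The noise constants in Theorem 3 are not optimized.
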